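# Unconditional bases of Riesz subspaces under subordinate perturbations: the threshold is t / log log t

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motovilov and Shkalikov proved that spectral gaps of a self-adjoint operator $T$ give rise to an unconditional basis of invariant subspaces of $T+B$ when $B$ is subordinate to a power $|T|^p$, $p<1$. We replace the power by an arbitrary concave function $\varphi(t)=o(t)$ and show that the theorem remains true if and only if $\varphi(t)=O(t/\log\log t)$. The positive result needs only local subordination, and the double-logarithmic bound is needed only for $\operatorname{Im}(Bx,x)$, from one side. We also extend the Markus–Matsaev theorem to all rates of subordination.

## 1. Introduction

Throughout, $T$ is a self-adjoint operator in a complex Hilbert space $H$ with spectral measure $E$. The operator $B$ is defined on $\operatorname{dom}T$, and $A=T+B$. Closed subspaces $H_k$ form a *basis* if every $x\in H$ is uniquely a convergent sum $\sum x_k$ with $x_k\in H_k$. The basis is *unconditional* if these sums converge unconditionally.

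### Known results

The operator $B$ is $p$-subordinate, $0\le p<1$, if
$$\|Bx\|\le b\|Tx\|^p\|x\|^{1-p}+M_0\|x\|\qquad(M_0=0\text{ if }p=0).$$
Suppose that $T$ has compact resolvent, and put $n(t)=\dim E([-t,t])H$. The Markus–Matsaev theorem [4, Theorem 6.12] (see also [10, 13]) says that the root vectors of $A$ form an unconditional basis with parentheses if $\liminf n(t)t^{p-1}<\infty$. Shkalikov [12] weakened the assumption on $n$ to a local one.

Motovilov and Shkalikov removed the discreteness of the spectrum, first for bounded $B$ [9] and then in general [10, Theorems 1 and 2]. They assume that there are disjoint intervals $(r_k-b_1|r_k|^p,\ r_k+b_1|r_k|^p)$, with $b_1>b$, in each of which the spectrum of $T$ consists of at most $m$ eigenvalues, counted with multiplicity. They prove that $\sigma(A)$ can be cut by vertical lines through all but finitely many of these intervals, and that the resulting Riesz subspaces form an unconditional basis. To my knowledge, this is the strongest known result that allows continuous spectrum.

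Local subordination was developed for discrete spectrum by Adduci and Mityagin [1] and by Shkalikov [11, 12]. Recently Mityagin and Siegl [8] treated form perturbations of positive operators with isolated eigenvalues of arbitrary multiplicity. Their condition requires, among other things, that the diagonal blocks of the perturbation be asymptotically negligible compared with the gaps. Form perturbations, and the normal operators of [13], are not considered here.

### New results

A *gauge* is a concave nondecreasing function $\varphi:[0,\infty)\to(0,\infty)$ with $\varphi(t)=o(t)$, extended evenly to $\mathbb R$. We call $B$ *$\varphi$-subordinate* if
$$\|Bx\|\le\varphi(\|Tx\|)\qquad(x\in\operatorname{dom}T,\ \|x\|=1).$$
Every $B$ of relative bound zero is $\varphi$-subordinate for some gauge (see §6).

We say that $T$ has *$(\varphi,a)$-windows* if there is an increasing sequence $(r_k)_{k\in\mathbb Z}$ such that the intervals
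$$W_k=(r_k-a\varphi(r_k),\ r_k+a\varphi(r_k))$$
are disjoint and $m:=\sup_k\dim E(W_k)H<\infty$. Nothing is assumed about the spectrum outside the windows. We freely discard finitely many windows and renumber the rest. If $T$ is semibounded, windows need only be given on one half-line, and we use their mirror images on the other.

A *cut* is a real number $\rho$ such that the line $\operatorname{Re}z=\rho$ misses $\sigma(A)$. Given an increasing sequence of cuts $\rho_k$, let $Q_k$ be the Riesz projection for the part of $\sigma(A)$ in $\rho_{k-1}<\operatorname{Re}z<\rho_k$. Under our hypotheses these parts are compact.

**Theorem 1.** *For a gauge $\varphi$ the following are equivalent.*

(a) *$\varphi(t)=O(t/\log\log t)$ as $t\to\infty$.*

(b) *Whenever $T$ has $(\varphi,a)$-windows with $a>1$ and $B$ is $\varphi$-subordinate, one can choose a cut in each window, with finitely many exceptions, so that the subspaces $Q_kH$ form an unconditional basis.*

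(c) *Statement (b) holds for positive $T$ with compact resolvent, simple eigenvalues and $m=0$.*

(d) *Whenever $T,B$ are as in (b) and $T$ has compact resolvent, the Riesz subspaces of some partition of $\sigma(A)$ into finite sets form a basis, possibly a conditional one.*

The basis theorems of [10] are statement (b) for $\varphi(t)=bt^p+M_0$ and $1<a<b_1/b$. The implication (a)⇒(b) is a special case of the next theorem. Put
$$\varepsilon(t)=\|B(T-it)^{-1}\|,\qquad \omega(u)=\frac{1+u}{\log\log(16+u)}.$$

**Theorem 2.** *Let $\varphi$ be any gauge, and assume:*

- **(H1)** *$\varepsilon(t)\to0$ as $t\to\infty$, that is, $B$ has relative bound zero;*
- **(H2)** *$\|BE([\xi,\xi+\varphi(\xi)])\|\le L\varphi(\xi)$ for some $L>0$ and all $\xi\in\mathbb R$;*
- **(H3)** *$T$ has $(\varphi,a)$-windows for some $a>0$, and*
$$q:=\limsup_{|k|\to\infty}\|B(T-r_k)^{-1}E(\mathbb R\setminus W_k)\|<1.$$

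*Fix $0<\delta<a(1-q)$. After discarding finitely many windows, there are cuts $\rho_k$ with $|\rho_k-r_k|\le\delta\varphi(r_k)$ such that the following hold.*

(i) *In each strip $|\operatorname{Re}z-r_k|\le\delta\varphi(r_k)$, the spectrum of $A$ consists of eigenvalues of total algebraic multiplicity at most $Cm$, with $C$ independent of $k$.*

(ii) *The subspaces $Q_kH$ form an unconditional basis if, for some $K_0\ge0$,*
$$\operatorname{Im}(Bx,x)\ge-K_0\,\omega(\|Tx\|)\qquad(x\in\operatorname{dom}T,\ \|x\|=1).\tag{H4}$$

(iii) *Instead of (H4), suppose that $|r_{j_n}|\asymp r_{k_n}$ for some $j_n\to-\infty$ and $k_n\to+\infty$. Then some subsequence of the cuts gives an unconditional basis. This applies to every semibounded $T$, and in that case the full family $Q_kH$ is also a basis in its natural order.*

In particular, dissipative perturbations need no restriction on the gauge.

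Theorem 2 goes beyond the results above even for $\varphi\equiv1$. Suppose that $\sigma(T)\subset\mathbb Z$, with arbitrary multiplicities, that $B$ is $T$-bounded, and that $b:=\sup_k\|BE(\{k\})\|<1/\pi$. Take $r_k=k+\frac12$ and $a=\frac12$. The Cauchy–Schwarz inequality gives $q\le\pi b<1$, and $\|Bx\|\le C(1+\|Tx\|)^{1/2}$ for unit $x$. So (H1)–(H4) hold, although $B$ may be unbounded and its diagonal blocks need not tend to zero.

**Corollary 3.** *Let $T$ have compact resolvent and let $B$ be $T$-bounded. If*
$$\liminf_{t\to\infty}\ n(t)\,\|B(T-it)^{-1}\|<\infty,$$
*then the root vectors of $A$ form an unconditional basis with parentheses.*

For $p$-subordinate $B$ we have $\varepsilon(t)=O(t^{p-1})$, so this contains the Markus–Matsaev theorem for self-adjoint $T$.

### Method

The contour estimates in [10] use the convergence of $\int^\infty\xi^{p-2}d\xi$. Its analogue $\int^\infty\varphi(\xi)\xi^{-2}d\xi$ diverges already for $\varphi(t)\sim t/\log t$. We therefore estimate contour integrals only within one dyadic scale. We then sum over the scales using a rational partition of unity, built from Cayley transforms along a binary tree.

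Several ingredients are borrowed. The choice of cuts in §3 is a version of Matsaev's artificial gap argument, as used in [10]. Summation by square functions follows McIntosh [5], and repeated bisection is the classical Rademacher–Menshov device. The counterexamples use the logarithmic growth of triangular truncation [3], in the spirit of McIntosh and Yagi [6].

Below, $C,c>0$ denote constants depending only on the fixed data. We use Hilbert's inequality: the matrix $(1/(j-k))_{j\ne k}$ has norm $\pi$ on $\ell^2(\mathbb Z)$, and hence on $\ell^2(\mathbb Z;H)$.

## 2. Resolvent estimates

For a gauge and any $s\ge0$, the function $u\mapsto\varphi(s+u)/u$ is nonincreasing. In particular, $\varphi(\lambda t)\le\lambda\varphi(t)$ for $\lambda\ge1$. Hence, for fixed $s\geq 0$,
$$\varphi(|\xi|+s\varphi(\xi))/\varphi(\xi)\to1\qquad(|\xi|\to\infty).\tag{1}$$

**Lemma 4.** *A $\varphi$-subordinate $B$ satisfies (H1) and (H2), and $q\le1/a$ for any $(\varphi,a)$-windows. If $\varphi(t)=O(t/\log\log t)$, it also satisfies (H4).*

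*Proof.* Let $\|x\|=1$ and $u=\|(T-z)x\|\ge d>0$. Since $\|Tx\|\le|\operatorname{Re}z|+u$,
$$\|Bx\|\le\frac{\varphi(|\operatorname{Re}z|+d)}{d}\,\|(T-z)x\|.$$
Taking $z=it$ and $d=t$ gives $\varepsilon(t)\le\varphi(t)/t$. Taking $z=r_k$ and $d=a\varphi(r_k)$ gives $q\le1/a$, by (1).

A unit vector in the range of $E([\xi,\xi+\varphi(\xi)])$ has $\|Tx\|\le|\xi|+\varphi(\xi)$, so (1) also gives (H2). Finally, the growth assumption implies $\varphi\le K_0\omega$, which gives (H4). ∎

In the rest of §§2–5 we assume (H1)–(H3). Then $A$ is closed. Write
$$R_0(z)=(T-z)^{-1},\qquad S=BR_0,\qquad M=(1+S)^{-1},\qquad R(z)=(A-z)^{-1}=R_0(z)M(z)$$
wherever these are defined. We often use the fact that $|f|\le C|g|$ on $\sigma(T)$ implies $\|Bf(T)\|\le C\|Bg(T)\|$.

For example, $\varepsilon(t)$ is nonincreasing, $t\varepsilon(t)$ is nondecreasing, and
$$\|S(z)\|\le C\varepsilon(|z|)\qquad(|\operatorname{Im}z|\ge|\operatorname{Re}z|).\tag{2}$$
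So $\sigma(A)$ is bounded in every vertical strip. If $T$ is semibounded, (2) also holds on a half-plane far from $\sigma(T)$. In that case the mirrored windows automatically satisfy (H3), and the corresponding $Q_k$ eventually vanish.

An *octave of level $l$* is an interval $D=\pm[2^l,2^{l+1})$. With the same sign, put
$$w=w_D=\varphi(2^l),\qquad D^*=\pm[2^{l-2},2^{l+2}],\qquad z_D=\pm3\cdot2^{l-1},\qquad \mathbb D_D=\{|z-z_D|\le2^l\}.$$
Split $S=S_1+S_2$, where $S_1=BE(D^*)R_0$ and $S_2=BE(\mathbb R\setminus D^*)R_0$.

If $|\operatorname{Re}z-z_D|\le2^l$ and $\lambda\in\mathbb R\setminus D^*$, then $|\lambda-z|\ge c|\lambda-i2^l|$. Thus $S_2$ is analytic on this strip, and $\|S_2(z)\|\le C\varepsilon(2^l)$ there.

On $D^*$ we have $w/4\le\varphi\le4w$. Put $I_j=[jw,(j+1)w)$. Covering $I_j\cap D^*$ by at most four intervals of the kind in (H2) gives
$$\|BE(I_j\cap D^*)\|\le16Lw.\tag{3}$$
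By Cauchy–Schwarz, for $|\operatorname{Im}z|\ge w$,
$$\|S_1(z)\|^2\le Cw^2\sum_j\operatorname{dist}(z,I_j)^{-2}\le Cw/|\operatorname{Im}z|.$$

We can therefore fix $h\ge1$, and then $l_0\ge4$, so that $\varepsilon(2^{l_0})\le\frac12$ and every octave of level $l\ge l_0$ satisfies
$$hw\le2^{l-1},\qquad\|S_1(z)\|\le\tfrac14\ \text{ if }|\operatorname{Im}z|\ge hw,\qquad\|S_2(z)\|\le\tfrac14\ \text{ if }|\operatorname{Re}z-z_D|\le2^l.\tag{4}$$
From now on all octaves have level at least $l_0$. Define the staircase region
$$G=\bigcup_D\{z:\operatorname{Re}z\in\overline D,\ |\operatorname{Im}z|\le hw_D\}.$$
By (4),
$$\|M(z)\|\le2\qquad\text{if }|\operatorname{Re}z|>2^{l_0}\text{ and }z\notin\operatorname{int}G.\tag{5}$$

## 3. Cuts and completeness

**Lemma 5.** *For large $|k|$, assertion (i) holds, and there is $\rho_k$ with $|\rho_k-r_k|\le\delta\varphi(r_k)$ such that*
$$\operatorname{dist}(\rho_k,\sigma(T))\ge c\varphi(\rho_k),\qquad|\rho_{k\pm1}-\rho_k|\ge c\varphi(\rho_k),\qquad\sup_{\operatorname{Re}z=\rho_k}\|M(z)\|\le C.\tag{6}$$

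*Proof.* Write $r=r_k$, $v=\varphi(r)$ and $P=E(W_k)$. For large $|k|$ we have $v/2\le\varphi\le2v$ on $W_k$, and $\|BP\|\le Cv$ by (3).

Fix $\delta_1\in(\delta,a(1-q))$. If $|\operatorname{Re}z-r|<\delta_1v$ and $\lambda\in\mathbb R\setminus W_k$, then $|\lambda-z|\ge(1-\delta_1/a)|\lambda-r|$. So $S'(z)=BR_0(z)(1-P)$ is analytic in this strip. By (H3), $\|S'(z)\|\le q'<1$ there, with $q'$ independent of large $|k|$.

The operator $Y(z)=R_0(z)(1-P)+v^{-1}P$ is a bijection of $H$ onto $\operatorname{dom}T$, and
$$(A-z)Y(z)=(1+S'(z))(1+K(z)),\qquad K(z)=(1+S'(z))^{-1}\big(v^{-1}(A-z)-1\big)P.\tag{7}$$
Since $K=KP$, the operator $1+K$ is block triangular. Its diagonal blocks are an identity and a matrix of size at most $m$.

Put $z=r+v\zeta$ and $d_k(\zeta)=\det(1+K(z))$, and consider the fixed rectangles
$$\mathcal R=\{|\operatorname{Re}\zeta|<\delta_1,\ |\operatorname{Im}\zeta|<3h\},\qquad\mathcal R_0=\{|\operatorname{Re}\zeta|\le\delta,\ |\operatorname{Im}\zeta|\le2h\}.$$
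On $\mathcal R$ we have $\|K\|\le C$, so $|d_k|\le C^m$. By (5), $\|M\|\le2$ in the part of the strip where $|\operatorname{Im}\zeta|\ge2h$. At $\zeta=2ih$, (7) gives
$$(1+K)^{-1}=(1-P+vPR_0)M(1+S').$$
This has norm at most $4$, so $|d_k(2ih)|\ge4^{-m}$.

Map $\mathcal R$ conformally onto the unit disc, sending $2ih$ to $0$. Jensen's formula shows that $d_k$ has at most $Cm$ zeros in $\mathcal R_0$. By (7), its zeros correspond to the points of $\sigma(A)$. Their orders are the algebraic multiplicities, because multiplicity is invariant under analytic equivalence [2]. This proves (i).

Next put
$$f_k(\zeta)=d_k(\zeta)\prod_{\mu\in\sigma(T)\cap W_k}\Big(\zeta-\frac{\mu-r}{v}\Big).$$
These functions are uniformly bounded on $\mathcal R$, and $|f_k(2ih)|\ge4^{-m}$. We claim that
$$\liminf_{|k|\to\infty}\ \max_{|\xi|\le\delta}\ \min_{|\tau|\le2h}|f_k(\xi+i\tau)|>0.$$
Indeed, by Montel's theorem every subsequence has a further subsequence converging locally uniformly to some $f\not\equiv0$. This $f$ has finitely many zeros in $\mathcal R_0$, so it is bounded away from zero on some vertical segment crossing $\mathcal R_0$. The claim follows.

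Let $\xi_k$ attain the maximum, and set $\rho_k=r+v\xi_k$. All factors of $f_k$ are bounded above, so each is bounded below on the chosen segment. The linear factors, together with $\operatorname{dist}(\rho_k,\mathbb R\setminus W_k)\ge(a-\delta)v$, give the first two inequalities in (6).

The lower bound for $d_k$ and Cramer's rule bound $(1+K)^{-1}$ on the segment. Hence they bound
$$M=(T-z)Y(1+K)^{-1}(1+S')^{-1}$$
there. On the rest of the line we use (5). ∎

Discard finitely many windows and renumber, so that Lemma 5 holds for all $k$, with $\rho_{-1}<-2^{l_0}$ and $\rho_0>2^{l_0}$. For $k\ne0$, the projection $Q_k$ is the Riesz integral over the boundary of
$$\Pi_k=G\cap\{\rho_{k-1}\le\operatorname{Re}z\le\rho_k\}.$$
Also, $Q_jQ_k=0$ for $j\ne k$.

**Lemma 6.** *If $x\in\operatorname{dom}T$, then $\sum_{j<n\le k}Q_nx\to x$ as $j\to-\infty$ and $k\to+\infty$.*

*Proof.* Integrate the identity $R(z)x=-x/z+R(z)Ax/z$ over a tall rectangle with vertical sides at $\rho_j$ and $\rho_k$. This gives
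$$\sum_{j<n\le k}Q_nx-x=-\frac1{2\pi i}\oint R(z)Ax\,\frac{dz}z.$$
By (2), the contributions of the horizontal sides tend to zero as the height tends to infinity. By (6) and $\varphi\ge\varphi(0)>0$, the line through a cut $\rho$ contributes at most
$$C\|Ax\|\int_{\mathbb R}\frac{d\tau}{(1+|\tau|)(|\rho|+|\tau|)}.$$
This tends to zero as $|\rho|\to\infty$. ∎

So the span of the subspaces $Q_kH$ is dense, and on this span $x=\sum Q_kx$ is a finite sum. To obtain an unconditional basis, it therefore suffices to bound uniformly the finite sums
$$U=\sum_{k\ne0}\theta_kQ_k,\qquad|\theta_k|\le1.\tag{8}$$

## 4. The estimate on one octave

Let $\mathcal F$ be the algebra of rational functions that are bounded at infinity and have poles only in $\{\pm i2^n:n\ge l_0\}$. These points lie outside $\sigma(A)$. So for $g\in\mathcal F$, the operator $g(A)$ is bounded and commutes with every $Q_k$.

**Proposition 7.** *For $U$ as in (8) and $g\in\mathcal F$,*
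$$\|Ug(A)\|\le C\sum_D\max_{\mathbb D_D}|g|,$$
*where $D$ runs over the octaves meeting some $[\rho_{k-1},\rho_k]$ with $\theta_k\ne0$.*

*Proof.* Let $\mathcal C$ be the chain $\sum\theta_k\,\partial\Pi_k$. Then
$$Ug(A)=-\frac1{2\pi i}\int_{\mathcal C}g(z)R(z)\,dz.$$
Fix an octave $D$ of level $l$. Let $\mathcal C_D$ be the part of $\mathcal C$ with $\operatorname{Re}z\in D$, and let $\Gamma$ be its support. Each arc of $\Gamma$ carries a coefficient of modulus at most $2$. By (5) and (6), on $\Gamma$ we have
$$|\operatorname{Im}z|\le hw,\qquad\operatorname{dist}(z,\sigma(T))\ge cw,\qquad\|M(z)\|\le C.$$
Since the cuts are separated, the part of $\Gamma$ over any $I_n$ has length at most $Cw$. Hence $\Gamma$ has length at most $C2^l$. Put $\zeta(z)=2^{-l}(z-z_D)$. By (4), $|\zeta|\le3/4$ on $\Gamma$.

*Step 1.* Let $X$ be a bounded operator with $\|XE(I_j)\|\le1$ for all $j$. We show that
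$$\int_\Gamma\|XR_0(z)x\|^2\,|dz|\le Cw^{-1}\|x\|^2.\tag{9}$$
If $z\in\Gamma$, $\operatorname{Re}z\in I_n$ and $\lambda\in I_j\cap\sigma(T)$, then
$$|\lambda-z|\ge cw(1+|j-n|),\qquad|\lambda-z-w(j-n)|\le Cw.$$
Writing $x_j=E(I_j)x$, we obtain
$$\|XR_0(z)x\|\le\frac1w\Big\|\sum_{j\ne n}\frac{Xx_j}{j-n}\Big\|+\frac Cw\sum_j\frac{\|x_j\|}{1+(j-n)^2}.$$
By the inequalities of Hilbert and Young, the right side has $\ell^2$-norm in $n$ at most $C\|x\|/w$. This proves (9).

Apply (9) with $X=1$, and with $X=BE(D^*)/(16Lw)$, which is allowed by (3). Since $\|R_0(z)^*y\|=\|R_0(z)y\|$, Cauchy–Schwarz gives
$$\int_\Gamma|(R_0MS_1x,y)|\,|dz|\le C\|x\|\|y\|.$$
Consequently
$$\Big\|\int_{\mathcal C_D}\zeta^jR_0MS_1\,dz\Big\|\le C(3/4)^j\qquad(j\ge0).\tag{10}$$

*Step 2.* We show that
$$\Big\|\int_{\mathcal C_D}\zeta^jR_0\,dz\Big\|\le C(1+j)(7/8)^j\qquad(j\ge0).\tag{11}$$
By the spectral theorem, it suffices to bound $\int_{\mathcal C_D}\zeta(z)^j(\lambda-z)^{-1}dz$ for $\lambda\in\sigma(T)$.

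First let $j=0$. Consider the cycle
$$\sum_k\theta_k\,\partial\{z:\operatorname{Re}z\in[\rho_{k-1},\rho_k]\cap\overline D,\ |\operatorname{Im}z|\le hw\}.$$
It differs from $\mathcal C_D$ by a combination, with bounded coefficients, of boundedly many vertical segments. These segments lie over the endpoints of $D$ and are symmetric about $\mathbb R$. If $\lambda$ is not an endpoint of $D$, the cycle contributes at most $2\pi$ in modulus, and each segment at most $\pi$. Endpoints that lie in $\sigma(T)$ are off $\Gamma$, so they are covered by continuity.

Now let $j\ge1$. If $|\zeta(\lambda)|\ge7/8$, then $|\lambda-z|\ge2^l/8$ on $\Gamma$, and the length bound suffices. Otherwise, use the case $j=0$, the length bound, and
$$|\zeta(z)^j-\zeta(\lambda)^j|\le j(7/8)^{j-1}2^{-l}|z-\lambda|.$$
This proves (11).

*Step 3.* Since $M(1+S_2)=1-MS_1$, on $\Gamma$ we have
$$gR=(R_0-R_0MS_1)\cdot g(1+S_2)^{-1}.$$
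By (4), the last factor is analytic on $\mathbb D_D$. By Cauchy's estimates it equals $\sum_{j\ge0}\zeta^jF_j$, with $\|F_j\|\le2\max_{\mathbb D_D}|g|$. Now (10) and (11) give
$$\Big\|\int_{\mathcal C_D}gR\,dz\Big\|\le C\max_{\mathbb D_D}|g|.$$
Summing over $D$ completes the proof. ∎

## 5. Summation over octaves: proof of Theorem 2(ii)

For $g\in\mathcal F$ put $g^\#(z)=\overline{g(\bar z)}$. For $n\ge l_0$ define
$$\alpha_n(z)=\frac{i2^n}{z+i2^n},\qquad\beta_n(z)=\frac z{z+i2^n}.$$
Then
$$\alpha_n+\beta_n=1,\qquad\alpha_n\alpha_n^\#+\beta_n\beta_n^\#=1.\tag{12}$$
If $D$ has level $l$ and $z\in\mathbb D_D$, then $|z\pm i2^n|\ge\frac12\max(2^l,2^n)$. Hence on $\mathbb D_D$
$$|\alpha_n|\le2\cdot2^{n-l},\qquad|\beta_n|\le5\cdot2^{l-n},\qquad|\alpha_n|,\,|\beta_n|\le1+5\cdot2^{-|n-l|}.\tag{13}$$
The last bound follows from the first two and $\alpha_n+\beta_n=1$. The same bounds hold for $\alpha_n^\#$ and $\beta_n^\#$.

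The next lemma is the only place where (H4) is used.

**Lemma 8.** *Assume (H4). For arbitrarily large $N$ there are functions $\psi_n\in\mathcal F$, $l_0-1\le n\le N$, with the following properties, where $C$ is independent of $N$.*

1. $\sum_n\psi_n\psi_n^\#=1$.
2. *$\sum_n\|\psi_n(A)x\|^2\le C\|x\|^2$ and $\sum_n\|\psi_n(A)^*x\|^2\le C\|x\|^2$ for all $x\in H$.*
3. *$|\psi_n^\#|\le C2^{-|n-l|}$ on $\mathbb D_D$, for every octave $D$ of level $l\le N$.*

*Proof.* Let $t=2^j$ with $j\ge l_0$. The function $\omega$ is increasing. Considering $u\le t$ and $u\ge t$ separately, we get
$$t\,\omega(u)\le\frac{2(u^2+t^2)}{\log\log t}\le\frac{4(u^2+t^2)}{\log j}.$$
Let $V=(A-it)(A+it)^{-1}$ and $x=(A+it)y$. Then $(T+it)y=M(-it)x$ has norm at most $2\|x\|$. So (H4) gives
$$\|Vx\|^2-\|x\|^2=-4t\operatorname{Im}(By,y)\le\frac{16K_0}{\log j}\|(T+it)y\|^2\le\frac{\gamma}{\log j}\|x\|^2,$$
where $\gamma=64K_0$. Thus $\|V^*\|^2=\|V\|^2\le e^{\gamma/\log j}$.

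Since $\alpha_j(A)=\frac12(1-V)$ and $\beta_j(A)=\frac12(1+V)$, the parallelogram law yields
$$\|\alpha_j(A)x\|^2+\|\beta_j(A)x\|^2\le e^{\gamma/\log j}\|x\|^2.\tag{14}$$
The same inequality holds for the adjoints.

Put $N_0=l_0$, $N_{s+1}=N_s^2$, and $N=N_J$ with $J$ arbitrary. We split $\mathbb R$ repeatedly, as follows.

- Split at $N_0$. Then split the right half-line at $N_1$, and continue in this way up to $N_J$.
- Bisect each $[N_s,N_{s+1}]$ repeatedly at integers, as evenly as possible, until only unit intervals remain. This takes at most $\lceil\log_2N_s^2\rceil\le4\log N_s$ generations.

Attach the function $\psi_{\mathbb R}=1$ to $\mathbb R$. When an interval $I$ is split at $j$, attach $\psi_I\alpha_j$ to its left part and $\psi_I\beta_j$ to its right part. The final intervals are $(-\infty,l_0]$, the intervals $[n,n+1]$ with $l_0\le n<N$, and $[N,\infty)$. Call their functions $\psi_{l_0-1}$, $\psi_n$ and $\psi_N$, respectively.

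By (12), each split preserves $\sum_I\psi_I\psi_I^\#$. This proves property 1.

Let $\mu(I)$ be the sum of $1/\log j$ over the splits leading to $I$. By construction,
$$\mu(I)\le\sum_{s\ge0}\frac1{2^s\log l_0}+4\le6.$$
By (14), no split increases the quantity
$$\sum_Ie^{-\gamma\mu(I)}\|\psi_I(A)x\|^2.$$
Hence $\sum_n\|\psi_n(A)x\|^2\le e^{6\gamma}\|x\|^2$. All the factors commute, so the same argument applies to the adjoints. This proves property 2.

Each index $j$ occurs at most once in the product $\psi_n$. If $n<l\le N$, the product contains $\alpha_{n+1}$. If $l_0\le l\le n$, it contains $\beta_n$. By (13), the corresponding factor of $\psi_n^\#$ is at most $C2^{-|n-l|}$ on $\mathbb D_D$. The product of the remaining factors is at most $\prod_{j\in\mathbb Z}(1+5\cdot2^{-|j|})<\infty$. This proves property 3. ∎

*Proof of Theorem 2(ii).* Given $U$ as in (8), choose $N$ in Lemma 8 larger than the levels of all the octaves that occur in Proposition 7. That proposition and property 3 give
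$$\|U(\psi_j^\#\psi_n^\#)(A)\|\le C\sum_l2^{-|j-l|-|n-l|}\le C(1+|j-n|)2^{-|j-n|}.$$
Using property 1 twice, we get the finite identity
$$(Ux,y)=\sum_{j,n}\big(U(\psi_j^\#\psi_n^\#)(A)\,\psi_n(A)x,\ \psi_j(A)^*y\big).$$
Young's inequality and property 2 now give $|(Ux,y)|\le C\|x\|\|y\|$, with $C$ independent of $U$. As noted after Lemma 6, this proves (ii). ∎

## 6. Proofs of Theorem 2(iii) and Corollary 3

*Proof of Theorem 2(iii).* We may assume that $j_n$ and $k_n$ are strictly monotone, with $j_n<0\le k_n$. Put
$$P_n=\sum_{j_n<k\le k_n}Q_k,\qquad\tau_n=\rho_{k_n}\asymp|\rho_{j_n}|.$$
For $\nu\ge l_0$ we claim that
$$\|P_n\beta_\nu(A)\|\le C\tau_n2^{-\nu},\qquad\|(1-P_n)\alpha_\nu(A)\|\le C2^\nu/\tau_n,\tag{15}$$
and likewise with $\alpha_\nu^\#$ in place of $\alpha_\nu$.

The first bound follows from Proposition 7 for $U=P_n-Q_0$, from (13), and from $\|Q_0\beta_\nu(A)\|\le2^{1-\nu}\|AQ_0\|$. For the second, apply Proposition 7 and (13) to $U=P_{n'}-P_n$, and let $n'\to\infty$. Lemma 6 applies because $\alpha_\nu(A)$ and $\alpha_\nu^\#(A)$ map into $\operatorname{dom}T$.

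We have $\|\alpha_\nu(A)\|\le2$ and
$$P_n=P_n\beta_\nu(A)+\alpha_\nu(A)-(1-P_n)\alpha_\nu(A).$$
Choosing $2^\nu\asymp\tau_n$ gives $\sup_n\|P_n\|<\infty$. By Lemma 6, $P_n\to1$ strongly. For semibounded $T$ we may use all mirrored pairs of windows, which proves the last assertion of (iii).

Next, $\alpha_\nu(T)^*=\alpha_\nu^\#(T)$, and $R-R_0=R_0(M-1)$. Therefore
$$\|\alpha_\nu(A)^*-\alpha_\nu^\#(A)\|\le4\varepsilon(2^\nu).$$
Insert $1=\alpha_\nu(A)+\beta_\nu(A)$ between the factors of $(1-P_{n'})^*P_n$. Insert the adjoint identity between the factors of $(1-P_{n'})P_n^*$. The last estimate and (15) give
$$\|(1-P_{n'})^*P_n\|+\|(1-P_{n'})P_n^*\|\le C\big(\tau_n2^{-\nu}+\varepsilon(2^\nu)+2^\nu/\tau_{n'}\big).$$
Since $\nu$ is arbitrary, the left side tends to zero as $n'\to\infty$ with $n$ fixed. Pass to a subsequence on which it is at most $4^{-n'}$ whenever $n<n'$.

The projections $Z_1=P_1$ and $Z_n=P_n-P_{n-1}$ are uniformly bounded, and
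$$\|Z_n^*Z_j\|+\|Z_nZ_j^*\|\le C4^{-n}\qquad(n\ge j+2).$$
By the Cotlar–Stein lemma [7], the finite sums $\sum\theta_nZ_n$ with $|\theta_n|\le1$ are uniformly bounded. The ranges $Z_nH$ have dense span, so they form an unconditional basis. ∎

*Proof of Corollary 3.* We may assume that $\dim H=\infty$ and $B\ne0$. Since $n(t)\to\infty$ and $\varepsilon$ is monotone, $\varepsilon(t)\to0$. For any $B\ne0$ with this property,
$$\varphi(u)=\inf_{t\ge1}\varepsilon(t)(u+t)$$
is a gauge: it is concave, nondecreasing, $o(u)$, and at least $\varepsilon(1)>0$. The operator $B$ is $\varphi$-subordinate, and $\varphi(t)\le2t\varepsilon(t)$ for $t\ge1$.

Choose large $t_j$ with $t_{j+1}>2t_j$ and $n(t_j)\varepsilon(t_j)\le C$. The interval $[t_j/2,t_j]$ contains at least $c/\varepsilon(t_j)$ disjoint open intervals of length $4\varphi(t_j)$. For one of them, $I$, the dimension of $E(I\cup(-I))H$ is at most $C/c$.

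The midpoints of these intervals, together with their negatives, are the centres of symmetric $(\varphi,2)$-windows. Now apply Lemma 4 and Theorem 2(iii). Since $A$ has compact resolvent, the resulting Riesz subspaces are finite-dimensional and spanned by root vectors. ∎

## 7. Sharpness: proof of Theorem 1

Lemma 4 and Theorem 2(ii) give (a)⇒(b). Clearly (b) implies (c) and (d). We assume that (a) fails, and disprove (c) and (d).

Since $\varphi(t)/t$ is nonincreasing, there are positive integers $N_\nu$ with $N_{\nu+1}\ge2N_\nu+2$ such that
$$\eta_\nu\log N_\nu\to\infty,\qquad\text{where }\eta_\nu=4^{-N_\nu}\varphi(4^{N_\nu}).$$
Both examples will have $T$ injective and will satisfy
$$\|Bx\|\le\tfrac12\|\varphi(T)x\|.\tag{16}$$
This implies $\varphi$-subordination. Indeed, $\varphi(\lambda)\le\varphi(u)(1+|\lambda|/u)$ for every $u>0$. Taking $u=\|Tx\|$ for a unit vector $x$ gives $\|\varphi(T)x\|\le2\varphi(\|Tx\|)$.

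### The basic construction

On $\ell^2(\mathbb N)$ let $T_\pm e_n=\lambda_ne_n$, where $\lambda_n=(\pm2)^n$. Put $J_\nu=\{N_\nu+1,\dots,2N_\nu\}$. For odd $k\in J_\nu$ define
$$B_\pm e_k=\frac{\eta_\nu\lambda_k}{2\pi}\sum_{j\in J_\nu,\ j\text{ even}}\frac{e_j}{k-j},$$
and put $B_\pm e_k=0$ for all other $k$. Since $\eta_\nu|\lambda_k|\le\varphi(\lambda_k)$ for $k\in J_\nu$, Hilbert's inequality gives (16).

The operator $T_\pm+B_\pm$ has compact resolvent. It is a direct sum of finite block-triangular matrices, and its eigenvalues are the $\lambda_n$. On $\ell^2(J_\nu)$, the Riesz projection for the eigenvalues of odd index annihilates the $e_j$ with $j$ even. For odd $k$ it sends $e_k$ to $e_k+\sum_{j\text{ even}}X^\nu_{jk}e_j$, where
$$X^\nu_{jk}=\frac{\eta_\nu}{2\pi(k-j)}\cdot\frac{\lambda_k}{\lambda_k-\lambda_j}=\frac{\eta_\nu}{2\pi}\Big(\frac{\mathbf 1_{k>j}}{k-j}+O(2^{-|k-j|})\Big).$$
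For large $\nu$, the sum of all entries of $X^\nu$ is at least $c\,\eta_\nu N_\nu\log N_\nu$. Testing on constant vectors gives
$$\|X^\nu\|\ge c\,\eta_\nu\log N_\nu\to\infty.\tag{17}$$
Both this projection and its complement in $\ell^2(J_\nu)$ have norm at least $\|X^\nu\|$.

### Failure of (c)

Take $T=T_+$ and $B=B_+$. For any $a$ and large $k$, the window centred at $3\cdot2^{k-1}$ lies in the gap $(2^k,2^{k+1})$. Cuts in all but finitely many of these windows separate all large eigenvalues from one another. By (17), the finite sums of the resulting projections are not uniformly bounded. So their ranges do not form an unconditional basis.

### Failure of (d)

Define the finite sets
$$\Lambda_\nu=\big((-1)^\nu[2^{N_\nu},4^{N_{\nu+1}}]\big)\cap\nu^{-1}\mathbb Z.$$
On $\ell^2(\Lambda_\nu)$, let $T_\nu$ be multiplication by the variable. Let $B_\nu$ be $\frac12\varphi(0)$ times the nilpotent shift from each point to the next. Put
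$$T=T_-\oplus\bigoplus_\nu T_\nu,\qquad B=B_-\oplus\bigoplus_\nu B_\nu.$$
Then $T$ has compact resolvent, (16) holds, and $\sigma(A)=\sigma(T)$. The point $(-1)^\nu\,3\cdot4^{N_{\nu+1}}$ is at distance at least $4^{N_{\nu+1}}$ from $\sigma(T)$. So $T$ has $(\varphi,a)$-windows with $m=0$, for every $a$.

Fix $K>0$. Let $F\subset\sigma(A)$ be a finite set whose Riesz projection satisfies $\|Q(F)\|\le K$. There is $\nu_0$, depending on $K$ but not on $F$, such that the following two statements hold for all $\nu\ge\nu_0$.

- *Either $\Lambda_\nu\subset F$ or $\Lambda_\nu\cap F=\emptyset$.* Otherwise $F$ separates two neighbouring points of $\Lambda_\nu$. The matrix $T_\nu+B_\nu$ is bidiagonal, so the corresponding off-diagonal entry of $Q(F)$ is $\frac12\varphi(0)$ times a divided difference of $\mathbf 1_F$. Its modulus is $\frac12\nu\varphi(0)>K$.

- *The same alternative holds for $\Lambda_\nu$ and $\Lambda_{\nu+1}$.* Among the eigenvalues $(-2)^n$ with $n\in J_{\nu+1}$, those of one parity lie in $\Lambda_\nu$ and the others lie in $\Lambda_{\nu+1}$. Different alternatives would therefore give $\|Q(F)\|\ge\|X^{\nu+1}\|>K$.

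Since $F$ is finite, it misses every $\Lambda_\nu$ with $\nu\ge\nu_0$.

Suppose that some partition of $\sigma(A)$ into finite sets gave a basis. By the Banach–Steinhaus theorem, its partial sums would be uniformly bounded projections $Q(F_n)$, with finite sets $F_n$ exhausting $\sigma(A)$. We have just shown that this is impossible. Hence (d) fails, and Theorem 1 is proved. ∎

## References

1. J. Adduci, B. Mityagin, *Eigensystem of an $L^2$-perturbed harmonic oscillator is an unconditional basis*, Cent. Eur. J. Math. 10 (2012), 569–589.
2. I. C. Gohberg, E. I. Sigal, *An operator generalization of the logarithmic residue theorem and the theorem of Rouché*, Math. USSR-Sb. 13 (1971), 603–625.
3. S. Kwapień, A. Pełczyński, *The main triangle projection in matrix spaces and its applications*, Studia Math. 34 (1970), 43–68.
4. A. S. Markus, *Introduction to the Spectral Theory of Polynomial Operator Pencils*, Amer. Math. Soc., 1988.
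5. A. McIntosh, *Operators which have an $H_\infty$ functional calculus*, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 210–231.
6. A. McIntosh, A. Yagi, *Operators of type $\omega$ without a bounded $H_\infty$ functional calculus*, Proc. Centre Math. Anal. Austral. Nat. Univ. 24 (1990), 159–172.
7. E. M. Stein, *Harmonic Analysis*, Princeton Univ. Press, 1993, Chapter VII, §2.
8. B. Mityagin, P. Siegl, *Riesz property in the case of multiple eigenvalues*, arXiv:2605.04659 (2026).
9. A. K. Motovilov, A. A. Shkalikov, *Unconditional bases of subspaces related to non-self-adjoint perturbations of self-adjoint operators*, Eurasian Math. J. 8:1 (2017), 119–127.
10. A. K. Motovilov, A. A. Shkalikov, *Preserving of the unconditional basis property under non-self-adjoint perturbations of self-adjoint operators*, Funktsional. Anal. i Prilozhen. 53:3 (2019), 45–60; arXiv:1801.09789.
11. A. A. Shkalikov, *On the basis property of root vectors of a perturbed self-adjoint operator*, Trudy Mat. Inst. Steklova 269 (2010), 290–303.
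12. A. A. Shkalikov, *Perturbations of self-adjoint and normal operators with discrete spectrum*, Russian Math. Surveys 71:5 (2016), 907–964.
13. C. Wyss, *Riesz bases for $p$-subordinate perturbations of normal operators*, J. Funct. Anal. 258 (2010), 208–240.
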